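\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Variation Bounds]{Sharp Variation Bounds for the Centered\\ Hardy-Littlewood Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centered maximal function on the real line is conjectured to satisfy $\var(\M f)\le\var(f)$. We prove this whenever $|f|$ has no positive local minimum, with no restriction on the number, heights or shapes of its bumps. More generally, for compactly supported piecewise monotone $f$,
$$\var(\M f)\le 2\sum_{\text{local maxima } p}|f(p)|.$$
This sharp inequality unifies results of Bilz \& Weigt and of Madrid. It follows from a version of the conjecture with an error term that only records how far $f$ drops below each of its local minima. We also prove the conjecture when the maximal intervals contain at most two local maxima. Finally, we prove $\|(\M f)'\|_{L^p}\le\|f'\|_{L^p}$ for all $p\ge1$ when the maximizing radii at each point form an interval, using an entropy identity from kinetic theory. The general conjecture remains open.
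\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A single averaging operator cannot increase total variation. It is a well-known open problem whether the same is true of the centered maximal function
$$(\M f)(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f(z)|\,dz,$$
that is, whether
\begin{equation}\label{conj}
\var(\M f)\le\var(f).
\end{equation}
Kurka \cite{Ku} proved this with an additional factor $240004$, and Steinerberger \cite{St} names this circle of questions as the motivation for his study of maximal intervals. The difficulty is that $\M f$ can have local maxima at which it lies strictly above $|f|$. These create new variation, which has to be compensated by the variation that is lost when $\M f$ fills in the valleys of $f$.

Bilz \& Weigt \cite{BW} proved \eqref{conj} for those $f\ge0$ that satisfy $f(x)=0$ or $f(x)=\M f(x)$ at almost every point, the main examples being characteristic functions. This forces every bump of $f$ to be concave and to dominate all averages centered in it. We remove both restrictions. We do not prove \eqref{conj} for all functions, and we describe below what is missing.

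\subsection{Summits and valleys}
We call a continuous, compactly supported function $f:\R\to[0,\infty)$, $f\not\equiv0$, \emph{simple} if $\R$ can be cut into finitely many intervals on each of which $f$ is strictly monotone or zero. Its \emph{summits} $p_1<\dots<p_n$ are the points where it has a positive local maximum. For $1\le k<n$ we put
$$J_k=[p_k,p_{k+1}],\qquad t_k=\min_{J_k}f,\qquad
e_k=\sup_{z\in\R}\ \frac{|J_k|\,\big(t_k-f(z)\big)}{\max\big(|J_k|,\dist(z,J_k)\big)}.$$
Thus $0\le e_k\le t_k$. The number $e_k$ measures how far $f$ drops below its $k$-th valley, with distant drops discounted. Following \cite{St}, we write $r_f(x)\geq 0$ for the smallest radius at which the supremum defining $\M f(x)$ is attained, where radius $0$ means evaluation at $x$.

\subsection{Main results}
Our main estimate is the following.

\begin{theorem}\label{T1}
Every simple function satisfies
$$\var(\M f)\le\var(f)+2\sum_{k=1}^{n-1}e_k.$$
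\end{theorem}

The error term is controlled by the lower envelope of $f$. For instance, if a $K$-Lipschitz function lies below $f$ and touches it at a minimum point in every $J_k$, then $e_k\le2K|J_k|$, and hence
$$\var(\M f)\le\var(f)+4K(p_n-p_1),$$
however often and however strongly $f$ oscillates. When the envelope vanishes we obtain the conjecture itself. Recall that a function is \emph{unimodal} on an interval if it is first nondecreasing and then nonincreasing, where either part may be absent.

\begin{theorem}\label{T2}
Let $f:\R\to\R$ have bounded variation. Suppose that $f$ vanishes outside countably many disjoint intervals $I_k$ and that $|f|$ is unimodal on each of them. Then
$$\var(\M f)+|f(-\infty)|+|f(+\infty)|\le2\sum_k\sup_{I_k}|f|.$$
In particular, if $f$ has a zero between any two of the intervals, then
$$\var(\M f)\le\var(f).$$
\end{theorem}

Both inequalities are equalities for $f=\chi_{[0,1]}$. The second one covers the class of Bilz \& Weigt. It also covers Hermite functions, the Fej\'er kernel, and every sum of separated unimodal bumps.

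The first inequality passes to the lattice. If $f:\mathbb Z\to\R$ is extended to be constant on the intervals $[j-\frac12,j+\frac12)$, then the averages centered at an integer are monotone in $r$ between consecutive half-integers. Hence $\M f$ agrees on $\mathbb Z$ with the discrete centered maximal function $\M_{\mathbb Z}f$. For $f\in\ell^1(\mathbb Z)$ this gives
$$\var(\M_{\mathbb Z}f)\le2\sum_{\text{local maxima $j$ of }|f|}|f(j)|,$$
where a plateau is counted once. This strengthens the sharp bound $2\|f\|_{\ell^1}$, which was asked for in \cite{BCHP} and proved by Madrid \cite{Ma}.

Valleys of arbitrary heights can be allowed if the maximal intervals are not too long.

\begin{theorem}\label{T3}
Let $f$ be simple. Suppose that for every local maximum $x$ of $\M f$ the interval $[x-r_f(x),x+r_f(x)]$ contains at most two summits. Then $\var(\M f)\le\var(f)$. In particular, this holds whenever $f$ has at most two summits.
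\end{theorem}

\subsection{A kinetic equation}
For $f\in C^2$, the averages
$$u(x,r)=\frac12\int_{-1}^1f(x+rs)\,ds$$
solve Darboux's equation $u_{rr}+2u_r/r=u_{xx}$. In terms of $P=u_x-u_r$ and $Q=u_x+u_r$, this reads
\begin{equation}\label{kin}
P_r+P_x=\frac{Q-P}{r},\qquad Q_r-Q_x=\frac{P-Q}{r}.
\end{equation}
This is the two-velocity model of Goldstein and Kac \cite{Kac}, with time $r$ and collision rate $1/r$. The system starts in the equilibrium $P=Q=f'$, and at a maximizing radius it is again in equilibrium, with $P=Q=(\M f)'$. The decay of convex entropies therefore compares the two derivatives, provided that the maximizing radii form a connected curve. This yields part (a) of the next result. Part (b) comes from the proof of Theorem \ref{T3}.

\begin{theorem}\label{T4}
Let $f\in C^2(\R)$ be nonnegative and compactly supported. Suppose that
\begin{enumerate}
\item[(a)] for every $x$ the set $\{r\ge0:u(x,r)=\M f(x)\}$ is a point or an interval, or
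\item[(b)] the set $\{f''<0\}$ has at most two connected components.
\end{enumerate}
Then
$$\|(\M f)'\|_{L^p}\le\|f'\|_{L^p}\qquad\text{for all }1\le p<\infty.$$
Under \emph{(a)}, the same holds for periodic $f$, with norms taken over a period.
\end{theorem}

\subsection{Open questions}
The remaining task is to remove the numbers $e_k$ from Theorem \ref{T1}. By our results, a simple counterexample to \eqref{conj} would need a valley of positive height, as well as a local maximum of $\M f$ whose interval spans at least three summits. We show in Section 3 that \eqref{conj} would imply the conclusion of Theorem \ref{T4} without (a) or (b). The case $p=2$ of that statement may be a good test problem.

\subsection{Related work}
The regularity theory of maximal functions begins with Kinnunen \cite{Ki}. The analogue of \eqref{conj} is due to Aldaz \& P\'erez L\'azaro \cite{AP} for the uncentered operator and to Ramos \cite{Ra} for nontangential operators of aperture at least $1/3$. Carneiro \& Svaiter \cite{CS} proved it, together with its $L^p$ version, for the heat and Poisson kernels. In all these cases no new strict local maxima appear. The sharp $L^p$ derivative bounds for the uncentered operator were found by Liao, Madrid \& Palsson \cite{LMP}.

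The closest results to ours are \cite{BW} and the work of Carneiro \& Weigt \cite{CW}, who treat characteristic functions for all radially decreasing kernels. Both papers control the slope of the maximal function on an interval where $f$ vanishes. The linear weights in our proof of Theorem \ref{T1} are a level-set form of the telescoping inequality in \cite[Section 2]{CW}. What we add is a way to use this mechanism where $f$ does not vanish: we apply it to an auxiliary function built from the local maxima of $\M f$, on intervals that depend on the level. First-order conditions at local maxima, as in the Lemma below, are standard in this area (compare \cite{Ku,Ra}). That jumps of the maximizing radius obstruct sharp estimates was already observed by Grafakos, Montgomery-Smith \& Motrunich \cite{GMM}.

\section{Proofs}

\subsection{Outline}
We write $m=\M f$, and we let $n_g(t)$ denote the number of connected components of $\{g>t\}$. If $g\ge0$ is continuous and tends to $0$ at infinity, Banach's indicatrix formula gives
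\begin{equation}\label{ban}
\var(g)=2\int_0^\infty n_g(t)\,dt.
\end{equation}
It can happen that $n_m(t)>n_f(t)$. The proofs of Theorems \ref{T1} and \ref{T3} compensate for such an excess at lower levels. Theorem \ref{T2} follows from Theorem \ref{T1} by approximation, and Theorem \ref{T4} is proved last.

\subsection{Detached peaks}
Let $f$ be simple. Then $m$ is continuous and positive, it tends to $0$ at infinity, and $m\ge f$. If $x$ is a local maximum of $m$ and $m(x)=f(x)$, then $x$ is a summit. We call all other local maxima of $m$ \emph{detached peaks}.

\begin{lemma}
Let $x$ be a detached peak, and put $\lambda=m(x)$, $a=x-r_f(x)$ and $b=x+r_f(x)$.
\begin{enumerate}
\item[(i)] We have $f(a)=f(b)=\lambda$. Moreover, $f$ is strictly increasing near $a$ and strictly decreasing near $b$.
\item[(ii)] Each of $(a,x)$ and $(x,b)$ contains a summit of height greater than $\lambda$.
\item[(iii)] The peak is determined by the maximal interval of strict increase containing $a$ and the maximal interval of strict decrease containing $b$. In particular, there are finitely many detached peaks.
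\end{enumerate}
\end{lemma}

\begin{proof}
Since $f(x)<\lambda$, we have $a<b$. Every interval with endpoints close to $a$ and $b$ has its center close to $x$, so its average is at most $\lambda$. The function $G(z)=\int_a^z(f-\lambda)$ vanishes at $a$ and $b$, and it therefore has a local minimum at $a$ and a local maximum at $b$. This gives $f(a)=f(b)=\lambda>0$. Since $f$ is strictly monotone on either side of each of these points, (i) follows. Part (ii) follows from (i) and $f(x)<\lambda$.

For (iii), let $a',b',\lambda'$ belong to a second peak with the same two intervals of monotonicity. If $\lambda'=\lambda$, then $a'=a$ and $b'=b$. If, say, $\lambda'>\lambda$, then $[a',b']\subset[a,b]$ and $f\ge\lambda$ on $[a,b]\setminus[a',b']$. The average over $[a,b]$ then exceeds $\lambda$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}
For $t>0$, the function $m$ attains a maximum on each component of $\{m>t\}$. Each component therefore contains a detached peak or a summit of height greater than $t$. If there are no detached peaks, then $n_m\le n_f$ and we are done. We assume from now on that there is at least one.

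\smallskip
\emph{Step 1. An auxiliary function.} Fix a detached peak $x$, with $\lambda,a,b$ as in the Lemma. Put
$$\psi(z)=\min_{[z,a]}f\quad(z\le a),\qquad\psi(z)=\lambda\quad(a\le z\le b),\qquad\psi(z)=\min_{[b,z]}f\quad(z\ge b).$$
Let $\tau(z)$ be the average of $\psi$ over the smallest interval that is centered at $z$ and contains $[a,b]$. We call $\tau$ the \emph{tent} of the peak. The functions $\psi$ and $f$ have the same integral over $[a,b]$, and $\psi\le f$ elsewhere. Hence $\tau\le m$ and $\tau(x)=\lambda$.

For $z>x$ the interval in question is $[a,2z-a]$, and
\begin{equation}\label{slope}
-\tau'(z)=\frac{\tau(z)-\psi(2z-a)}{z-a}=\frac{\tau(z)-f(z')}{z-a}\qquad\text{for some }z'\text{ with }|z'-z|\le z-a.
\end{equation}
This is positive, because $\psi$ is nonincreasing on $[a,\infty)$ and smaller than $\lambda$ beyond $b$. Symmetrically, $\tau'>0$ on $(-\infty,x)$.

Let $g$ be the maximum of the finitely many tents. It is Lipschitz, it takes every value finitely often, and $g\le m$, with equality at the detached peaks. For almost every $t$, the derivative $g'$ exists and is nonzero at all solutions of $g=t$. In Steps 2 and 3 we consider only such $t$, with $0<t<\max f$.

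\smallskip
\emph{Step 2. Counting components.} Let $Z_t$ be the set of summits of height greater than $t$. An open interval between two consecutive points of $Z_t$ is called a \emph{$t$-gap} if $f\le t$ somewhere in it. The remaining intervals between consecutive points of $Z_t$ are exactly the interiors of those $J_k$ with $t_k>t$. Clearly
$$n_f(t)=1+\#\{t\text{-gaps}\}.$$
Consider the set
$$S_t=\{g>t\}\cup Z_t\cup\bigcup_{t_k>t}J_k.$$
It is contained in $\{m>t\}$ and meets each component of that set. Hence $n_m(t)$ is at most the number of components of $S_t$.

Suppose that $z<\min Z_t$ and $\tau(z)>t$ for some tent $\tau$. By part (ii) of the Lemma, the peak of $\tau$ lies to the right of a point of $Z_t$, so $\tau$ is increasing on $[z,\min Z_t]$. Thus $S_t\cap(-\infty,\min Z_t]$ is connected, and likewise $S_t\cap[\max Z_t,\infty)$ is connected. For a $t$-gap $J$, let $\nu(J)$ be the number of components of $J\setminus S_t=J\cap\{g\le t\}$. Then $S_t$ has $1+\sum_J\nu(J)$ components, and we conclude that
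\begin{equation}\label{count}
n_m(t)-n_f(t)\le\sum_{t\text{-gaps }J}\big(\nu(J)-1\big).
\end{equation}

\smallskip
\emph{Step 3. Weighting the crossings.} Put $w(z,t)=1/|J|$ if $z$ lies in a $t$-gap $J$, and $w(z,t)=0$ otherwise. If $z$ lies in a $g(z)$-gap $(p,q)$, put
$$d(z)=z-p\quad\text{if }g'(z)<0,\qquad d(z)=q-z\quad\text{if }g'(z)>0.$$
In all other cases put $d(z)=0$.

Let $J=(p,q)$ be a $t$-gap, and let $y<y'$ be the endpoints of a component of $J\cap\{g\le t\}$. Either $y=p$, or $g$ crosses the level $t$ downwards at $y$. Either $y'=q$, or $g$ crosses it upwards at $y'$. Summing the identity $(y-p)+(q-y')=|J|-(y'-y)$ over all components gives
$$\sum_{z\in J,\ g(z)=t}d(z)=\big(\nu(J)-1\big)|J|+|J\cap\{g>t\}|.$$
Consequently \eqref{count} becomes
$$n_m(t)-n_f(t)\le\sum_{g(z)=t}d(z)w(z,t)-\int_{\{g>t\}}w(z,t)\,dz.$$
We integrate in $t$, using the area formula in the first term and Fubini's theorem in the second. By \eqref{ban},
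\begin{equation}\label{int}
\frac{\var(m)-\var(f)}2\le\int_{p_1}^{p_n}E(z)\,dz,\quad\text{where}\quad E(z)=w(z,g(z))\,d(z)\,|g'(z)|-\int_0^{g(z)}w(z,t)\,dt.
\end{equation}

\smallskip
\emph{Step 4. A pointwise estimate.} It remains to prove that $E\le e_k/|J_k|$ almost everywhere on $J_k$. Let $z$ be an interior point of $J_k$ at which $g$ is differentiable.

For $t<t_k$ we have $w(z,t)=0$. For $t\ge t_k$, the component of $\R\setminus Z_t$ around $z$ contains the interior of $J_k$, so it is a $t$-gap as long as it is bounded. This component grows with $t$. Hence $w(z,\cdot)$ is nonincreasing on $[t_k,\infty)$ and is at most $1/|J_k|$.

Write $w=w(z,g(z))$ and $d=d(z)$. If $w=0$ or $g'(z)=0$, then $E(z)\le0$. Otherwise $z$ lies in a $g(z)$-gap $(p,q)$, we have $g(z)\ge t_k$, and
\begin{equation}\label{supply}
\int_0^{g(z)}w(z,t)\,dt\ge w\cdot\big(g(z)-t_k\big).
\end{equation}
By symmetry we may assume that $g'(z)<0$. Choose a tent $\tau$ with $\tau(z)=g(z)$, and let $x,\lambda,a,b$ be its data. Since $\tau\le g$, we have $\tau'(z)=g'(z)$, and thus $z>x$. By the Lemma, $(a,x)$ contains a summit of height greater than $\lambda\ge g(z)$. This summit belongs to $Z_{g(z)}$, so $a<p$. Setting $\rho=z-a$, we have $d=z-p\le\rho$, and \eqref{slope} yields
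$$d\,|g'(z)|=\frac d\rho\big(g(z)-f(z')\big)\le\big(g(z)-t_k\big)+\frac d\rho\big(t_k-f(z')\big)_+.$$
Moreover $wd\le1$ and $\rho\ge|z'-z|\ge\dist(z',J_k)$, so
$$\frac{wd}{\rho}\le\min\Big(w,\frac1\rho\Big)\le\frac1{\max\big(|J_k|,\dist(z',J_k)\big)}.$$
Together with \eqref{supply}, these two estimates give $E(z)\le e_k/|J_k|$. The theorem now follows from \eqref{int}.
\end{proof}

\subsection{Theorem \ref{T1} implies Theorem \ref{T2}}
\begin{proof}
We may assume that $f\ge0$ and that $f$ does not vanish almost everywhere. The superlevel sets of $f$ in $I_k$ are nested intervals. Hence $f\chi_{I_k}$ can be approximated from below in $L^1_{\rm loc}$ by finite sums of trapezoidal functions which are compactly supported in the interior of $I_k$ and whose plateaus share a point $c$. Multiplying such a sum by $1-\varepsilon|z-c|$, with $\varepsilon$ small, turns it into a simple function with one summit.

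Doing this for more and more $k$, we obtain simple functions $f_N\le f$ that converge to $f$ in $L^1_{\rm loc}$ and whose valleys all have height $0$. Then $\M f_N\to\M f$ at every point. Since all $e_k$ vanish for $f_N$, Theorem \ref{T1} gives, for any $x_0<\dots<x_j$,
$$\M f_N(x_0)+\sum_{i=1}^j|\M f_N(x_i)-\M f_N(x_{i-1})|+\M f_N(x_j)\le\var(\M f_N)\le\var(f_N)\le2\sum_k\sup_{I_k}f.$$
We let $N\to\infty$, and then $x_0\to-\infty$ and $x_j\to+\infty$. Since $\liminf_{x\to\pm\infty}\M f(x)\ge f(\pm\infty)$, this proves the first inequality.

Now suppose there is a zero between any two of the intervals. Testing $\var(f)$ on near-maxima in finitely many $I_k$, on zeros between them, and on two points near $\pm\infty$, we find
$$\var(f)\ge2\sum_k\sup_{I_k}f-f(-\infty)-f(+\infty).$$
This proves the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}
Let $x$ be a detached peak, with $\lambda,a,b$ as in the Lemma. By the hypothesis and the Lemma, $[a,b]$ contains exactly two summits $p_k<x<p_{k+1}$, both higher than $\lambda$. The function $f$ increases on $[a,p_k]$ and decreases on $[p_{k+1},b]$. By part (iii) of the Lemma, each $k$ arises from at most one detached peak. Choose $y\in J_k$ with $f(y)=t_k$. We have $t_k\le f(x)<\lambda$, and $f\ge t_k$ on $[a,b]$. Define
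$$s=\inf_{a<z\le b}\frac1{z-a}\int_a^zf,\qquad s'=\inf_{a\le z<b}\frac1{b-z}\int_z^bf.$$
Looking at the centers of these intervals, we see that
\begin{equation}\label{cover}
m\ge s\ \text{ on }(a,x],\qquad m\ge s'\ \text{ on }[x,b).
\end{equation}

\begin{quote}
\textbf{Claim.} \emph{We have $t_k\le s,s'<\lambda$ and $\lambda+t_k\le s+s'$.}
\begin{proof}
The lower bounds are clear. Since $f>\lambda$ just to the left of $b$, we have $s<\lambda$. The infimum $s$ is therefore attained at an interior point $z_1$, where $f(z_1)=s$. In particular $z_1>p_k$. If $z_1<y$, then $f\le s$ on $[z_1,y]$, so the infimum is attained at $y$ as well. We may thus take $z_1\ge y$. In the same way, $s'<\lambda$ is attained at some $z_2\le y$. The intervals $[a,z_1]$ and $[z_2,b]$ cover $[a,b]$, and hence
\begin{align*}
(\lambda-t_k)(b-a)=\int_a^b(f-t_k)&\le(s-t_k)(z_1-a)+(s'-t_k)(b-z_2)\\
&\le(s+s'-2t_k)(b-a).\qedhere
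\end{align*}
\end{proof}
\end{quote}

Write $\lambda_k,s_k,s_k'$ for these numbers, for those $k$ that occur, and fix a level $t>0$. A component of $\{m>t\}$ that does not meet $\{f>t\}$ contains a detached peak, with $t<\lambda_k$. Such a component contains neither $p_k$ nor $p_{k+1}$, so \eqref{cover} forces $t\ge\max(s_k,s_k')$.

On the other hand, suppose that $t_k\le t<\min(s_k,s_k')$. Then $p_k$ and $p_{k+1}$ lie in two consecutive components of $\{f>t\}$, and by \eqref{cover} these are joined in $\{m>t\}$. Different $k$ give different pairs of consecutive components. Altogether,
\begin{equation}\label{two}
n_m(t)-n_f(t)\le\#\{k:\max(s_k,s_k')\le t<\lambda_k\}-\#\{k:t_k\le t<\min(s_k,s_k')\}.
\end{equation}
The integral of the right-hand side is $\sum_k(\lambda_k+t_k-s_k-s_k')\le0$, and \eqref{ban} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\begin{proof}
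By Fatou's lemma it suffices to treat $p>1$, and we may assume $f\not\equiv0$. The function $m$ is Lipschitz, being a supremum of uniformly Lipschitz functions.

\smallskip
\emph{Part (a).} Let $\Phi(s)=|s|^p$, and for $r\ge0$ define the $C^1$ functions
$$A=\frac{\Phi(Q)+\Phi(P)}2,\qquad B=\frac{\Phi(Q)-\Phi(P)}2.$$
By \eqref{kin} and the convexity of $\Phi$,
\begin{equation}\label{ent}
A_r-B_x=-D,\qquad\text{where}\quad D=\frac{\big(\Phi'(Q)-\Phi'(P)\big)(Q-P)}{2r}\ge0.
\end{equation}
The function $r_f$ is locally bounded. This is clear if $f$ has compact support. If $f$ has period $T$ and mean $\bar f$, then $r(u(x,r)-\bar f)$ is $T$-periodic in $r$ and vanishes at $r=T$, so $r_f\le T$.

Fix a compact interval of values of $x$ on which $r_f\le K$, and let $R(x)$ be the set of maximizing radii in $[0,K]$. Each $R(x)$ is a nonempty closed interval, possibly a point, and the graph of $R$ is closed. For $r\in R(x)$ we have $u_r(x,r)=0$; this includes $r=0$, since $u$ is even in $r$. Thus $B=0$ on the graph of $R$. If $m$ is differentiable at $x$, then also $u_x(x,r)=m'(x)$ for $r\in R(x)$, because $u(\cdot,r)$ touches $m$ from below at $x$.

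\begin{quote}
\textbf{Claim.} \emph{The function $N(x)=\int_0^{r_f(x)}B(x,r)\,dr$ is locally Lipschitz, and
$$N'(x)=\int_0^{r_f(x)}B_x(x,r)\,dr$$
wherever $m$ is differentiable.}
\begin{proof}
Write
$$N(x+h)-N(x)=\int_0^{r_f(x)}\big(B(x+h,r)-B(x,r)\big)\,dr+\int_{r_f(x)}^{r_f(x+h)}B(x+h,r)\,dr.$$
It suffices to show that the last integral is $O(h)$ uniformly, and that it is $o(h)$ if $m'(x)$ exists.

Let $r$ lie between $r_f(x)$ and $r_f(x+h)$. The segment from $x$ to $x+h$ is covered by two nonempty closed sets: the one on which $R$ meets $[0,r]$, and the one on which $R$ meets $[r,K]$. These have a common point $y$. Since $R(y)$ is an interval, $r\in R(y)$, and so $B(y,r)=0$. It follows that
$$|B(x+h,r)|\le|h|\sup_{|y-x|\le|h|}|B_x(y,r)|,$$
which gives the bound $O(h)$.

Suppose now that $m'(x)$ exists. As $h\to0$, the distance from $r_f(x+h)$ to $R(x)$ tends to $0$. The range of integration therefore lies in $R(x)$ up to a set of length $o(1)$. If $R(x)$ is a point, we are done. Otherwise $u_x(x,\cdot)=m'(x)$ is constant on $R(x)$, and there $B_x=\Phi'(m'(x))\,u_{xr}=0$. The bound $o(h)$ follows from the uniform continuity of $B_x$.
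\end{proof}
\end{quote}

We have $A(x,0)=|f'(x)|^p$, and $A(x,r_f(x))=|m'(x)|^p$ almost everywhere. Integrating \eqref{ent} in $r$ therefore gives
$$|m'(x)|^p-|f'(x)|^p=N'(x)-\int_0^{r_f(x)}D(x,r)\,dr\qquad\text{for almost every }x.$$
If $f$ is periodic, so is $N$. If $f$ is supported in $[-c,c]$ and $|x|$ is large, then $r_f(x)\le|x|+c$, and $B(x,r)=0$ for $r<|x|-c$. Since $|B|\le C|u_r|\le C'/r$, we get $N(x)\to0$ as $|x|\to\infty$. In both cases,
$$\int|f'|^p\,dx-\int|m'|^p\,dx=\int\!\int_0^{r_f(x)}D(x,r)\,dr\,dx\ge0.$$

\smallskip
\emph{Part (b).} Let $\kappa>0$ be such that $-\kappa$ is not a critical value of $f'$. By Sard's theorem this holds for almost every $\kappa$. Then $f_\kappa(x)=f(x)+\kappa x$ has finitely many critical points, all nondegenerate. We have $f''<0$ at its local maxima and $f''>0$ at its local minima, so by (b) it has at most two local maxima.

The supremum of the centered averages of $f_\kappa$, taken without absolute values, is $m_\kappa(x)=m(x)+\kappa x$, and it is attained at the radius $r_f(x)$. The Lemma and the derivation of \eqref{two} apply to the pair $f_\kappa,m_\kappa$ at every level $t\in\R$. Indeed, positivity of the level served only to exclude flat pieces and unbounded components. Here there are no flat pieces, and the single unbounded component of $\{m_\kappa>t\}$ meets $\{f_\kappa>t\}$.

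For almost every $t$, the function $m_\kappa$ crosses the level $t$ downwards exactly $n_{m_\kappa}(t)-1$ times, and similarly for $f_\kappa$. Integrating \eqref{two} and using the area formula, we obtain
\begin{equation}\label{tilt}
\int_\R(m'+\kappa)_-\,dx\le\int_\R(f'+\kappa)_-\,dx.
\end{equation}
By reflection, the same holds with $(\,\cdot-\kappa)_+$ in place of $(\,\cdot+\kappa)_-$. The result follows from the identity
\begin{equation}\label{power}
|s|^p=p(p-1)\int_0^\infty\big((s+\kappa)_-+(s-\kappa)_+\big)\,\kappa^{p-2}\,d\kappa.\qedhere
\end{equation}
\end{proof}

\section{Concluding remarks}

\subsection{A borderline configuration}
The following model indicates why the numbers $e_k$ are hard to remove. Put point masses $c$ and $c'$ at $0$ and $1$, and admit only subintervals of $[0,1]$. This imitates two narrow spikes at the ends of a very high plateau. The maximal function equals $c/(2x)$ for $0<x<1/2$ and $c'/(2-2x)$ for $1/2<x<1$, while its value at $1/2$ is $c+c'$. In the notation of the proof of Theorem \ref{T3}, we have $\lambda+t_k=s+s'$. The detached peak thus creates exactly as much variation as is lost in the valley, and a proof of \eqref{conj} can afford no loss near steep drops.

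\subsection{The conjecture and Sobolev norms}
Centered averages preserve linear functions. This makes \eqref{conj} stronger than it looks.

\begin{proposition}
If \eqref{conj} holds for all compactly supported Lipschitz functions, then all such functions satisfy $\|(\M f)'\|_{L^p}\le\|f'\|_{L^p}$ for $1\le p<\infty$.
\end{proposition}

\begin{proof}
We may assume that $f\ge0$ is supported in $[-1,1]$. Fix $\kappa>0$ and $R>1$. Let $L=2R+1$ and put
$$\psi(x)=\kappa\,(4L-|x-L|)_+,\qquad h=f+\psi.$$
For $|x|\le R$, the average of $\psi$ over $[x-r,x+r]$ equals
$$\psi(x)+\frac{\kappa}{4r}\Big((r-3L-x)_+^2-2(r-L+x)_+^2+(r-5L+x)_+^2\Big).$$
This is at most $\psi(x)$, with equality for $r\le R+1$. Since $r_f(x)\le R+1$, it follows that $\M h=\M f+\psi$ on $[-R,R]$. To the right of $L$, the function $\M h$ falls from at least $4\kappa L$ to $0$. For a function that vanishes at infinity, the negative variation is half of the total variation. Hence
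$$\int_{-R}^R\big((\M f)'+\kappa\big)_-\,dx+4\kappa L\le\frac{\var(\M h)}2\le\frac{\var(h)}2=\int_\R(f'+\kappa)_-\,dx+4\kappa L.$$
Cancelling $4\kappa L$ and letting $R\to\infty$ gives \eqref{tilt}. We conclude by reflection and \eqref{power}.
\end{proof}

\end{document}
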